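\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{Result}{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title[Normal complexes and pyramids]{Normal complexes and pyramids\\[4pt]
{\small\normalfont\emph{(A short proof of the Nathanson--Ross volume theorem)}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Nathanson and Ross identifies the degree of the top power of a pseudo-cubical divisor on a simplicial tropical fan with the volume of a normal complex. We give a short, self-contained proof. The polytope attached to a cone is a union of pyramids over the polytopes attached to its facets, and the heights of these pyramids are the coefficients that appear when a square-free monomial in the Chow ring is multiplied by the divisor. Volumes and powers of the divisor therefore obey the same recursion. Solving the recursion also gives the determinantal formula of Nathanson and Ross for the volume polynomial at an arbitrary divisor.
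\end{abstract}

\maketitle

\section{Introduction}

On a smooth complete toric variety, the top self-intersection number of a nef divisor is the normalized volume of a polytope. Since the work of Adiprasito, Huh, and Katz \cite{AHK}, there has been much interest in intersection numbers on fans that are balanced but not complete, such as Bergman fans of matroids. Nathanson and Ross \cite{NR} discovered that these numbers can be volumes too. They cut off each cone of the fan by hyperplanes perpendicular to its rays, obtaining a \emph{normal complex}, and they proved that its volume computes the degree of the top power of a divisor. Their theorem underlies the volume-theoretic proof of the Heron--Rota--Welsh conjecture by Nowak, O'Melveny, and Ross \cite{NOR}.

The proof in \cite{NR} consists of two separate computations, one with a triangulation and one in the Chow ring, which arrive at the same sum of products of determinants. It is natural to ask: \emph{Can the volume and the degree be compared without computing either of them?} In this paper we show that they can, because \emph{multiplying by the divisor corresponds to erecting a pyramid}.

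\subsection{Summary of results}

Let $(\Sigma,\omega)$ be a simplicial tropical fan of dimension $d$, not necessarily rational, and let $*$ be an inner product on the ambient space. A value $z\in\R^{\Sigma(1)}$ determines a divisor $D=\sum z_\rho X_\rho$ and, for each cone $\sigma$, a truncation $P_\sigma\subseteq\sigma$ whose truncating hyperplanes meet at a point $w_\sigma$. The value is pseudo-cubical if $w_\sigma\in\sigma$ for every $\sigma$. Precise definitions are in Section~\ref{sec:setup}. We reprove the following.

\begin{Result}[{\cite[Theorem~6.3]{NR}}]
If $z$ is pseudo-cubical, then
\[
\deg_{\Sigma,\omega}(D^d)=\Vol(C_{\Sigma,*}(z);\omega)=\sum_{\sigma\in\Sigma(d)}\omega(\sigma)\Vol_\sigma(P_\sigma).
\]
\end{Result}

The theorem of Nathanson and Ross also contains a determinantal formula for $\deg_{\Sigma,\omega}(D^d)$ that holds for every $z$. Both assertions are proved in Theorem~\ref{thm:main}.

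The argument rests on the numbers $h_{\sigma,\rho}=z_\rho-w_{\sigma\setminus\rho}*u_\rho$, where $\rho$ is a ray of $\sigma$ with generator $u_\rho$. They occur in the two identities
\[
\Vol_\sigma(P_\sigma)=\sum_{\rho\in\sigma(1)}h_{\sigma,\rho}\,\Vol_{\sigma\setminus\rho}(P_{\sigma\setminus\rho})
\qquad\text{and}\qquad
D\cdot X_\tau=\sum_{\substack{\sigma\succ\tau\\ \dim\sigma=\dim\tau+1}}h_{\sigma,\sigma\setminus\tau}\,X_\sigma .
\]
The first comes from cutting $P_\sigma$ into pyramids with apex $w_\sigma$, and the second from subtracting one linear relation from $D$. Induction on $k$ then gives
\[
D^k=\sum_{\sigma\in\Sigma(k)}\Vol_\sigma(P_\sigma)\,X_\sigma,
\]
and the Main Result follows by taking degrees when $k=d$. The whole proof is thus Lemma~\ref{lem:faces} and Propositions~\ref{prop:pyramid} and~\ref{prop:multiply}. It uses only linear algebra and textbook facts about polytopes, and it treats degenerate pseudo-cubical values together with the generic ones. The existence of the degree map is presupposed by the statement, and we include a proof of it so that nothing needs to be quoted.

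\subsection{Relation to earlier work}

The closest earlier work is \cite{NR}, which contains the only other proof that we know. That proof describes all faces of $P_\sigma$ (Proposition~3.3), builds a triangulation by iterated pulling subdivisions and controls its degenerate simplices (Proposition~3.11), compares two normalizations of volume (Lemma~4.2), evaluates each simplex by determinants (Theorem~4.3), and recovers those determinants in the Chow ring by Cramer's rule (Theorem~5.1). We use none of these results, but our ingredients have counterparts there. The facts in Lemma~\ref{lem:faces} appear in \cite[Proposition~3.1 and the proof of Proposition~3.3]{NR}, Proposition~\ref{prop:multiply} appears in determinantal form as \cite[Equation~(5.3)]{NR}, and iterating our pyramid decomposition would reproduce the simplices of \cite{NR}. Our contribution is the observation that one decomposition from the apex $w_\sigma$ already matches one multiplication by $D$, so that the face lattice, the triangulation, and the determinants can all be dropped from the comparison.

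A different recursion for volumes of normal complexes is developed in \cite[Section~4]{NOR}, and a parallel recursion for degrees is described in \cite[Section~2]{Ross}. The former runs over the facets lying on truncating hyperplanes. It needs the vertex description from \cite{NR} and an identification of those facets with normal complexes of star fans. The apex $w_\sigma$ lets us ignore exactly these facets, and so we never change the fan, the inner product, or the value $z$.

Computing volumes recursively by pyramids is classical; see, for example, \cite{Lasserre}. For convex polytopes, formulas for the volume as a sum over flags were given by Esterov \cite[Proposition~1.3]{Esterov} and Schneider \cite{Schneider}. Proposition~\ref{prop:multiply} is the usual rule for intersecting a toric divisor with an orbit closure \cite[Section~5.1]{Fulton}, and it is dual to the tropical intersection product of Allermann and Rau \cite{AR}.

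\section{Fans and normal complexes}\label{sec:setup}

This section recalls the definitions of \cite{NR} and introduces the heights $h_{\sigma,\rho}$. Throughout, $N_\R$ is a finite-dimensional real vector space with an inner product $*$.

\subsection{Simplicial fans and their Chow rings}

Let $\Sigma$ be a simplicial fan in $N_\R$ whose maximal cones all have dimension $d$, with a chosen nonzero vector $u_\rho$ on each ray $\rho$. We write $\Sigma(k)$ for the set of $k$-dimensional cones, $\sigma(1)$ for the set of rays of a cone $\sigma$, and $N_{\sigma,\R}$ for its linear span. For a face $\tau\preceq\sigma$, the face with rays $\sigma(1)\setminus\tau(1)$ is denoted by $\sigma\setminus\tau$.

The \textbf{Chow ring} is the graded ring $A^\bullet(\Sigma)=\R[x_\rho\mid\rho\in\Sigma(1)]/(\I+\J)$. Here $\I$ is generated by the monomials whose variables are not indexed by the rays of a common cone, and $\J$ is generated by the linear forms
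\[
\sum_{\rho\in\Sigma(1)}(v*u_\rho)\,x_\rho,\qquad v\in N_\R .
\]
Since every linear functional has the form $v*(-)$, the ring does not depend on $*$. We let $X_\rho$ be the class of $x_\rho$, we set $x_\sigma=\prod_{\rho\in\sigma(1)}x_\rho$, and we let $X_\sigma$ be the class of $x_\sigma$.

Given $\omega:\Sigma(d)\to\R_{>0}$, the pair $(\Sigma,\omega)$ is a \textbf{tropical fan} if
\begin{equation}\label{eq:balance}
\sum_{\sigma\in\Sigma(d),\ \sigma\succ\tau}\omega(\sigma)\,u_{\sigma\setminus\tau}\in N_{\tau,\R}\qquad\text{for all }\tau\in\Sigma(d-1).
\end{equation}
Its \textbf{degree map} is the linear map $\deg_{\Sigma,\omega}:A^d(\Sigma)\to\R$ that sends $X_\sigma$ to $\omega(\sigma)$ for each $\sigma\in\Sigma(d)$ (see Proposition~\ref{prop:degree}). The weights play no role before Section~\ref{sec:main}.

\subsection{Normal complexes}

Fix $z\in\R^{\Sigma(1)}$ and put $D=\sum_\rho z_\rho X_\rho$. For $\sigma\in\Sigma$, let $w_\sigma$ be the unique vector of $N_{\sigma,\R}$ with $w_\sigma*u_\rho=z_\rho$ for all $\rho\in\sigma(1)$, and let
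\[
P_\sigma=\{v\in\sigma\mid v*u_\rho\le z_\rho\text{ for all }\rho\in\sigma(1)\}.
\]
We call these $\dim\sigma$ inequalities, and their boundary hyperplanes, \textbf{truncating}. A point $v\in P_\sigma$ is a nonnegative combination of the $u_\rho$ with $\rho\in\sigma(1)$, so $v*v\le v*w_\sigma$. Hence $P_\sigma$ is bounded, and it is a polytope.

The value $z$ is \textbf{pseudo-cubical} if $w_\sigma\in\sigma$ for all $\sigma\in\Sigma$. In that case the \textbf{normal complex} $C_{\Sigma,*}(z)$ consists of the polytopes $P_\sigma$ and their faces.

Let $\{v_{\sigma,\rho}\}_{\rho\in\sigma(1)}$ be the basis of $N_{\sigma,\R}$ that is dual to $\{u_\rho\}_{\rho\in\sigma(1)}$ under $*$. The volume $\Vol_\sigma$ on $N_{\sigma,\R}$ is normalized so that the simplex spanned by the origin and this basis has volume one. Equivalently, if $\dim\sigma=k$, then $\Vol_\sigma$ is $k!$ times Lebesgue measure in the coordinates
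\begin{equation}\label{eq:coordinates}
y_\rho(v)=v*u_\rho,\qquad\rho\in\sigma(1).
\end{equation}
For the zero cone, $P_{\{0\}}$ is a point and has volume one. The \textbf{weighted volume} of the normal complex is
\[
\Vol(C_{\Sigma,*}(z);\omega)=\sum_{\sigma\in\Sigma(d)}\omega(\sigma)\Vol_\sigma(P_\sigma).
\]

\subsection{Heights}

For $\sigma\in\Sigma$ and $\rho\in\sigma(1)$, define the \textbf{height}
\[
h_{\sigma,\rho}=z_\rho-w_{\sigma\setminus\rho}*u_\rho .
\]
The name is explained by the identity
\begin{equation}\label{eq:height}
w_\sigma=w_{\sigma\setminus\rho}+h_{\sigma,\rho}\,v_{\sigma,\rho},
\end{equation}
which holds because both sides lie in $N_{\sigma,\R}$ and have inner product $z_\eta$ with $u_\eta$ for every $\eta\in\sigma(1)$.

\section{The pseudo-cubical hypothesis}

In this section, we show that truncating a cone is compatible with passing to its faces.

\begin{lemma}\label{lem:faces}
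If $z$ is pseudo-cubical, then every height is nonnegative, and $P_\sigma\cap\tau=P_\tau$ whenever $\tau\preceq\sigma$.
\end{lemma}

\begin{proof}
The vector $v_{\sigma,\rho}$ is orthogonal to $w_{\sigma\setminus\rho}$, so \eqref{eq:height} gives $h_{\sigma,\rho}\,(v_{\sigma,\rho}*v_{\sigma,\rho})=w_\sigma*v_{\sigma,\rho}$. The right side is the coefficient of $u_\rho$ in $w_\sigma\in\sigma$. Thus $h_{\sigma,\rho}\ge0$.

The inclusion $P_\sigma\cap\tau\subseteq P_\tau$ holds by definition. For the converse, we show by induction on $\dim\tau$ that every vertex $p$ of $P_\tau$ lies in $P_\sigma$. If $p$ lies in a proper face $\pi\prec\tau$, then $p\in P_\pi\subseteq P_\sigma$ by induction. Otherwise only truncating inequalities can be tight at $p$. Since $p$ is a vertex, all $\dim\tau$ of them are tight, and so $p=w_\tau$. For each $\rho\in\sigma(1)\setminus\tau(1)$, the number $z_\rho-w_\tau*u_\rho$ is a height of the cone spanned by $\tau$ and $\rho$, so it is nonnegative. Hence $p\in P_\sigma$.
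\end{proof}

In particular, $P_\sigma\cap P_{\sigma'}=P_{\sigma\cap\sigma'}$ is a face of both $P_\sigma$ and $P_{\sigma'}$, so $C_{\Sigma,*}(z)$ is a polytopal complex.

\section{Volumes via pyramids}

We now cut $P_\sigma$ into pyramids with apex $w_\sigma$, one for each facet of $\sigma$. The picture shows the two pyramids of a two-dimensional cone with rays $\rho$ and $\eta$.

\begin{center}
\begin{tikzpicture}[scale=1.05]
\fill[green!15] (0,0)--(3,0)--(3,1.5)--cycle;
\fill[blue!12] (0,0)--(3,1.5)--(1.2,2.4)--cycle;
\draw[->] (0,0)--(4.2,0) node[right] {$\eta$};
\draw[->] (0,0)--(1.6,3.2) node[right] {$\rho$};
\draw (3,0)--(3,1.5)--(1.2,2.4);
\draw[dashed] (0,0)--(3,1.5);
\draw[very thick] (3,0)--(0,0)--(1.2,2.4);
\fill (3,1.5) circle (1.8pt) node[right] {$w_\sigma$};
\fill (3,0) circle (1.8pt) node[below] {$w_\eta$};
\fill (1.2,2.4) circle (1.8pt) node[left] {$w_\rho$};
\fill (0,0) circle (1.8pt) node[left] {$0$};
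\node[below] at (1.5,0) {$P_\eta$};
\node[left] at (0.55,1.2) {$P_\rho$};
\node at (2.2,0.5) {$Q_\rho$};
\node at (1.4,1.4) {$Q_\eta$};
\end{tikzpicture}
\end{center}

\begin{proposition}\label{prop:pyramid}
If $z$ is pseudo-cubical and $\sigma\in\Sigma(k)$ with $k\ge1$, then
\[
\Vol_\sigma(P_\sigma)=\sum_{\rho\in\sigma(1)}h_{\sigma,\rho}\,\Vol_{\sigma\setminus\rho}(P_{\sigma\setminus\rho}).
\]
\end{proposition}

\begin{proof}
We have $w_\sigma\in P_\sigma$, and $P_{\sigma\setminus\rho}=P_\sigma\cap(\sigma\setminus\rho)$ by Lemma~\ref{lem:faces}. So the pyramids $Q_\rho=\conv(\{w_\sigma\}\cup P_{\sigma\setminus\rho})$ lie in $P_\sigma$. We claim that
\[
\Vol_\sigma(P_\sigma)=\sum_{\rho\in\sigma(1)}\Vol_\sigma(Q_\rho).
\]
If $\dim P_\sigma<k$, every term is zero. Otherwise $P_\sigma$ is subdivided by the pyramids with apex $w_\sigma$ over those of its facets that miss $w_\sigma$. Since $w_\sigma$ lies on every truncating hyperplane, each such facet equals $P_\sigma\cap(\sigma\setminus\rho)$ for a unique $\rho$. The pyramids of the subdivision are therefore exactly the $k$-dimensional $Q_\rho$, and the claim follows.

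Now fix $\rho$ and put $\tau=\sigma\setminus\rho$. In the coordinates \eqref{eq:coordinates}, the map
\[
N_{\tau,\R}\times\R\to N_{\sigma,\R},\qquad(v,t)\mapsto v+t\,v_{\sigma,\rho},
\]
preserves $y_\eta$ for $\eta\in\tau(1)$ and has $y_\rho=t+v*u_\rho$, so it is a shear of determinant one. By \eqref{eq:height}, it carries the pyramid with base $P_\tau\times\{0\}$ and apex $(w_\tau,h_{\sigma,\rho})$ onto $Q_\rho$. As $h_{\sigma,\rho}\ge0$, we get
\[
\Vol_\sigma(Q_\rho)=k!\cdot\frac{h_{\sigma,\rho}}{k}\cdot\frac{\Vol_\tau(P_\tau)}{(k-1)!}=h_{\sigma,\rho}\,\Vol_\tau(P_\tau).\qedhere
\]
\end{proof}

\section{Powers of divisors}

In this section, we find the same heights in the Chow ring and draw the conclusion.

\begin{proposition}\label{prop:multiply}
For every $z\in\R^{\Sigma(1)}$ and $\tau\in\Sigma(k-1)$, we have
\[
D\cdot X_\tau=\sum_{\sigma\in\Sigma(k),\ \sigma\succ\tau}h_{\sigma,\sigma\setminus\tau}\,X_\sigma .
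\]
\end{proposition}

\begin{proof}
The relation in $\J$ given by $w_\tau$ shows that $D=\sum_\rho(z_\rho-w_\tau*u_\rho)X_\rho$, and here the coefficients with $\rho\in\tau(1)$ vanish. For any other $\rho$, the product $X_\rho X_\tau$ is zero unless $\tau$ and $\rho$ span a cone $\sigma\in\Sigma(k)$. In that case it is $X_\sigma$, and its coefficient is $h_{\sigma,\rho}$.
\end{proof}

For any $z$, define numbers $V_\sigma$ by
\begin{equation}\label{eq:recursion}
V_{\{0\}}=1,\qquad V_\sigma=\sum_{\rho\in\sigma(1)}h_{\sigma,\rho}\,V_{\sigma\setminus\rho}\quad\text{for }\sigma\ne\{0\}.
\end{equation}
We state their closed form in the notation of \cite{NR}. For $\sigma\in\Sigma(k)$, let $L(\sigma)$ be the set of bijections $f:\{1,\dots,k\}\to\sigma(1)$, and let $\sigma(f,j)$ be the face spanned by $f(1),\dots,f(j)$. Let $G_\sigma$ be the Gram matrix of $\{u_\rho\}_{\rho\in\sigma(1)}$, with $\det G_{\{0\}}=1$. Finally, let $G_{\sigma,\rho}(z)$ be $G_\sigma$ with $(z_\eta)_{\eta\in\sigma(1)}$ in place of the column indexed by $\rho$.

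\begin{theorem}\label{thm:powers}
Let $z\in\R^{\Sigma(1)}$ and $0\le k\le d$.
\begin{enumerate}
\item We have $D^k=\sum_{\sigma\in\Sigma(k)}V_\sigma X_\sigma$.
\item If $z$ is pseudo-cubical, then $V_\sigma=\Vol_\sigma(P_\sigma)$ for all $\sigma\in\Sigma(k)$.
\item For all $\sigma\in\Sigma(k)$, we have
\[
V_\sigma=\det(G_\sigma)\sum_{f\in L(\sigma)}\prod_{j=1}^k\frac{\det(G_{\sigma(f,j),f(j)}(z))}{\det(G_{\sigma(f,j)})}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) hold for $k=0$, and they follow by induction on $k$ from Propositions~\ref{prop:multiply} and~\ref{prop:pyramid}, respectively.

For (3), the vector $(w_{\sigma\setminus\rho}*u_\eta)_{\eta\in\sigma(1)}$ is a linear combination of the columns of $G_{\sigma,\rho}(z)$ other than column $\rho$. Subtracting it from column $\rho$ leaves $h_{\sigma,\rho}$ on the diagonal and zeros in the rest of that column. Thus $\det(G_{\sigma,\rho}(z))=h_{\sigma,\rho}\det(G_{\sigma\setminus\rho})$. Expanding \eqref{eq:recursion} now gives
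\[
V_\sigma=\sum_{f\in L(\sigma)}\prod_{j=1}^k h_{\sigma(f,j),f(j)}=\sum_{f\in L(\sigma)}\prod_{j=1}^k\frac{\det(G_{\sigma(f,j),f(j)}(z))}{\det(G_{\sigma(f,j-1)})},
\]
which is (3) after shifting the index in the denominators.
\end{proof}

\section{Volume polynomials of tropical fans}\label{sec:main}

It remains to take degrees. The existence of the degree map is well known: see \cite[Proposition~5.6]{AHK} for unimodular fans and \cite[Proposition~6.1]{NR} for an outline in general. A reader who accepts it may pass directly to Theorem~\ref{thm:main}. The proof below is in the spirit of the commutativity of the intersection product in \cite{AR}.

\begin{proposition}\label{prop:degree}
If $(\Sigma,\omega)$ is tropical, there is a unique linear map $\deg_{\Sigma,\omega}:A^d(\Sigma)\to\R$ with $\deg_{\Sigma,\omega}(X_\sigma)=\omega(\sigma)$ for all $\sigma\in\Sigma(d)$.
\end{proposition}

\begin{proof}
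Repeated use of Proposition~\ref{prop:multiply} shows that these $X_\sigma$ span $A^d(\Sigma)$, which gives uniqueness. For existence, we need a real function $\lambda$ on the monomials of degree $d$ that vanishes on those in $\I$, sends $x_\sigma$ to $\omega(\sigma)$, and satisfies
\begin{equation}\label{eq:relation}
\sum_{\rho\in\Sigma(1)}\lambda(\mu x_\rho)\,u_\rho=0
\end{equation}
for every monomial $\mu$ of degree $d-1$. The relation is automatic when $\mu\in\I$.

The support of a monomial is the set of rays whose variables divide it. We treat the cones $\tau$ with $\dim\tau<d$ in order of decreasing dimension. On reaching $\tau$, we may assume that $\lambda$ is defined, and that \eqref{eq:relation} holds, for all monomials whose support strictly contains $\tau(1)$. For $\mu$ of degree $d-1$ with support $\tau(1)$, set
\[
b(\mu)=\sum_{\eta\notin\tau(1)}\lambda(\mu x_\eta)\,u_\eta .
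\]
We claim that (a) $b(\mu)=\sum_{\rho\in\tau(1)}b_\rho(\mu)u_\rho$ for some scalars $b_\rho(\mu)$, and (b) $b_\rho(\mu)$ depends only on the product $\mu x_\rho$. Every monomial of degree $d$ with support $\tau(1)$ is such a product. Granting the claims, the rule $\lambda(\mu x_\rho)=-b_\rho(\mu)$ therefore defines $\lambda$ on these monomials and makes \eqref{eq:relation} hold for $\mu$.

If $\dim\tau=d-1$, then $\mu=x_\tau$, so (a) is \eqref{eq:balance} and (b) is trivial. Otherwise, let $\nu$ be a monomial of degree $d-2$ with support $\tau(1)$. Applying \eqref{eq:relation} to each $\nu x_\eta$ with $\eta\notin\tau(1)$ gives
\[
\sum_{\eta,\eta'\notin\tau(1)}\lambda(\nu x_\eta x_{\eta'})\,u_\eta\otimes u_{\eta'}=-\sum_{\rho\in\tau(1)}b(\nu x_\rho)\otimes u_\rho .
\]
This tensor is symmetric and lies in $N_\R\otimes N_{\tau,\R}$, so it lies in $N_{\tau,\R}\otimes N_{\tau,\R}$. Hence $b(\nu x_\rho)\in N_{\tau,\R}$ and $b_{\rho'}(\nu x_\rho)=b_\rho(\nu x_{\rho'})$ for all $\rho,\rho'\in\tau(1)$. Every $\mu$ has the form $\nu x_\rho$, which proves (a). If $\mu x_{\rho'}=\mu'x_\rho$ with $\rho\ne\rho'$, then $\mu=\nu x_\rho$ and $\mu'=\nu x_{\rho'}$ for $\nu=\gcd(\mu,\mu')$, which proves (b).
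\end{proof}

We arrive at the theorem of Nathanson and Ross.

\begin{theorem}\label{thm:main}
Let $(\Sigma,\omega)$ be a simplicial tropical fan of dimension $d$ in $N_\R$, and let $*$ be an inner product on $N_\R$. For every $z\in\R^{\Sigma(1)}$, the divisor $D=\sum z_\rho X_\rho$ satisfies
\[
\deg_{\Sigma,\omega}(D^d)=\sum_{\sigma\in\Sigma(d)}\omega(\sigma)\det(G_\sigma)\sum_{f\in L(\sigma)}\prod_{j=1}^d\frac{\det(G_{\sigma(f,j),f(j)}(z))}{\det(G_{\sigma(f,j)})}.
\]
If $z$ is pseudo-cubical, then
\[
\deg_{\Sigma,\omega}(D^d)=\Vol(C_{\Sigma,*}(z);\omega).
\]
\end{theorem}

\begin{proof}
Part (1) of Theorem~\ref{thm:powers} gives $\deg_{\Sigma,\omega}(D^d)=\sum_{\sigma\in\Sigma(d)}\omega(\sigma)V_\sigma$. Substituting part (3) yields the first formula, and substituting part (2) yields the second.
\end{proof}

\section{Example: standard tropical linear spaces}

We close with a family in which the recursion can be followed by hand. Let $u_0,\dots,u_n$ be the vertices of a regular simplex centered at the origin of an $n$-dimensional space, scaled so that $u_i*u_i=n$ and $u_i*u_j=-1$ for $i\ne j$. For $1\le d\le n$, let $\Sigma$ consist of the cones spanned by at most $d$ of these vectors. Since $\sum u_i=0$, this fan is tropical with all weights equal to one.

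Take $z=(1,\dots,1)$. For a cone $\sigma$ of dimension $k$, we find
\[
w_\sigma=\frac{1}{n+1-k}\sum_{\rho\in\sigma(1)}u_\rho\in\sigma
\qquad\text{and}\qquad
h_{\sigma,\rho}=\frac{n+1}{n+2-k}.
\]
So $z$ is pseudo-cubical, and Proposition~\ref{prop:pyramid} shows that each of the $\binom{n+1}{d}$ maximal polytopes has volume
\[
\prod_{k=1}^d\frac{k(n+1)}{n+2-k}=\frac{(n+1)^d}{\binom{n+1}{d}}.
\]
The normal complex therefore has volume $(n+1)^d$. In the Chow ring, the relations in $\J$ give $X_0=\dots=X_n$, so $D^d=(n+1)^dX_1\cdots X_d$, which has degree $(n+1)^d$ as well.

\end{document}
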